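# A short proof of the light-cone bounds for long-range bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubiliani, Shang and Kuwahara proved a polynomial Lieb–Robinson light cone for lattice bosons with power-law couplings, and a lower bound that matches it in part of the parameter range. We give short, self-contained proofs of both theorems. The upper bound rests on Duhamel's formula and one Grönwall estimate, and uses no earlier Lieb–Robinson bound. It also gives a smaller exponent in some cases, which determines the optimal cone in a new range for quadratic and cubic interactions. The lower bound uses only exact gates and needs no error analysis.

## 1. Setting and results

### The model

We follow [1]. Let $\Lambda\subset\mathbb Z^d$ be finite, with one or two bosonic modes per site. Indices $i,j$ run over modes, and $|i-j|$ is the sup-distance between their sites. Fix $\alpha>2d$ and $p\ge1$, and let

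$$H(u)=\sum_{i,j}J_{ij}(u)\,b_i^*b_j+\sum_{i,j}V_{ij}(u).$$

The matrix $J$ is Hermitian. Each $V_{ij}$ is a real linear combination of $(n_in_j)^{p/2}$ and of monomials in $n_i,n_j$ of degree at most $p$. All coefficients are continuous in time and bounded by a fixed constant times $(1+|i-j|)^{-\alpha}$. With $U(s,t)$ the propagator from $s$ to $t$, put $\tau_{s,t}(A)=U(s,t)^*AU(s,t)$ and $T=1+|t-s|$.

For $X\subset\Lambda$, let $n_X$ be its particle number, $X[R]$ its $R$-neighbourhood, and $\mathcal A_X$ the bounded operators supported in $X$. Those that change $n_X$ by at most $q_0$ form $\mathcal A_X^{q_0}$. The class $\mathcal D_\xi^\lambda$ consists of the finite-energy density matrices with

$$\operatorname{Tr}\big(\rho\, n_{\{x\}[r]}^{\zeta}\big)\le(\lambda\zeta r^d)^\zeta\qquad(x\in\Lambda,\ r\ge1,\ 1\le\zeta\le\xi).$$

Throughout,

$$\chi=\alpha-2d,\qquad \omega=\min\{1,\chi\},\qquad \gamma=pd-\alpha+1 .$$

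### Known results

The main theorem of Rubiliani, Shang and Kuwahara [1, Theorem 1] concerns the exponent

$$\beta_{\rm up}=1+\max\{d+1,\gamma\}/\omega .$$

It says that for $\epsilon>0$, $\xi\ge\xi_0$, $A\in\mathcal A_X^{q_0}$ and $R\ge C_RT^{\beta_{\rm up}+\epsilon}$, there is $\tilde A\in\mathcal A_{X[R]}$ with $\|\tilde A\|\le\|A\|$ and

$$\sup_{\rho\in\mathcal D_\xi^\lambda}\big\|\rho\,(\tau_{s,t}(A)-\tilde A)\big\|_1\le C\|A\|\big(|X|^{(1+\xi)/2}+|X|^2\big)T^{-\nu}.\tag{1}$$

One may take $\nu=\epsilon$. Their proof allows any

$$\nu<\nu_\star=(\alpha-d)\epsilon+\max\{\chi-1,0\}\max\{d+1,\gamma\}.$$

Their supplement also shows that, for integer $p\ge2$, a bit can be sent with any fixed positive error over distance $t^{\beta_{\rm low}-o(1)}$ in time $t$, where

$$\beta_{\rm low}=\begin{cases}1+\gamma/\chi,&\chi\le1,\\ 1,&\chi>1,\ p=2,\\ \max\{d,\ 2+(\gamma-1)/\chi\},&\chi>1,\ p\ge3,\ \gamma\ge1,\\ \max\{d,\ 1+\gamma\},&\chi>1,\ p\ge3,\ \gamma<1.\end{cases}$$

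The two exponents agree for $p\ge4$ and $\chi\le1$.

I know of no other proof of these theorems. For finite-range Hamiltonians, the sharp cone $t^d$ is due to Kuwahara, Vu and Saito [2]. Lemm and Rubiliani [3] gave a simple proof of a weaker bound, and Elgart and Lemm [4] gave a shorter proof of the sharp one. For bounded power-law interactions, the sharp cones are due to Kuwahara and Saito [5] and Tran et al. [6].

### Results of this paper

For the upper bound we use only that $V_{ij}$ is a real function of $n_i,n_j$ with

$$|V_{ij}|\le C(1+|i-j|)^{-\alpha}\,n_in_j(n_i+n_j)^{p-2},\qquad p\ge2.\tag{2}$$

To put the model in this form, drop constant terms and move every monomial that depends on $n_i$ alone into $V_{ii}$. The coefficients being moved are summable. If $1\le p<2$, then (2) holds with $p=2$, because occupations are integers. Replacing such a $p$ by $2$ changes neither $\beta_{\rm up}$ nor $\nu_\star$, so we assume $p\ge2$ from now on.

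**Theorem 1.** *Let*

$$\beta=1+\max\{d+1,\ \gamma/\omega\}\le\beta_{\rm up}.$$

*For every $\epsilon>0$ there is an integer $k$ such that, for all $\lambda$ and $q_0$, the following holds. For nonempty $X\subset\Lambda$, $A\in\mathcal A_X^{q_0}$, $s,t\in\mathbb R$ and $R\ge T^{\beta+\epsilon}$, there is $\tilde A\in\mathcal A_{X[R]}$ with $\|\tilde A\|\le\|A\|$ and*

$$\sup_{\rho\in\mathcal D_{2k}^\lambda}\big\|\rho\,(\tau_{s,t}(A)-\tilde A)\big\|_1\le C\|A\|\,|X|^k\,T^{\gamma+\chi+\beta d}\,R^{\,d-\alpha+\epsilon}.\tag{3}$$

*The constant $C$ depends only on $\epsilon,\lambda,q_0,d,\alpha,p$ and the coefficient bounds.*

**Theorem 1 implies (1) for every $\nu<\nu_\star$**, with $C_R=1$ and $\xi_0=2k$. To see this, apply it with a small $\epsilon'\le\epsilon$ at $R=T^{\beta_{\rm up}+\epsilon}$. The power of $T$ in (3) is then at most

$$\gamma-\chi(\beta_{\rm up}-1)-(\alpha-d)\epsilon+O(\epsilon')\le-\nu_\star+O(\epsilon').$$

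Also $|X|^k\le|X|^{(1+\xi)/2}$, and the same $\tilde A$ serves for all larger $R$. Since $\nu_\star>\epsilon$, the choice $\nu=\epsilon$ is included.

**Theorem 2.** *Let $p\ge2$ be an integer and $\lambda=e^23^d$. There is a function $h(t)=t^{o(1)}\ge1$ such that for every large $t$ there exist:*

- *a finite lattice with two modes per site and a Hamiltonian of the above model;*
- *sites $x_{\rm in},x_{\rm out}$ at distance at least $t^{\beta_{\rm low}}/h(t)$;*
- *states $\rho^0,\rho^1\in\bigcap_\xi\mathcal D_\xi^\lambda$ related by a number-preserving unitary at $x_{\rm in}$;*
- *a self-adjoint $A_{\rm out}\in\mathcal A^0_{\{x_{\rm out}\}}$ of norm one with $\operatorname{Tr}\rho^z\tau_{0,t}(A_{\rm out})=(-1)^z$ for $z=0,1$.*

*Outside the range $2d+1<\alpha<pd$, one can take $h$ constant.*

An operator $\tilde A$ supported away from $x_{\rm in}$ has the same expectation in both states. Hence $\max_z\|\rho^z(\tau_{0,t}(A_{\rm out})-\tilde A)\|_1\ge1$. Theorem 2 is thus the lower-bound theorem of [1], with zero error.

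We have $\beta<\beta_{\rm up}$ whenever $\chi<1$ and $\gamma<d+1$. Comparing exponents gives the following.

**Corollary.** *For integer $p\ge2$ and*

$$0<\alpha-2d\le\min\Big\{1,\frac{(p-2)d+1}{d+2}\Big\},$$

*the optimal light-cone exponent is $\beta=\beta_{\rm low}=\dfrac{(p-2)d+1}{\alpha-2d}$.*

For $p\ge4$ this is the optimality result of [1]. The cases $p=2,3$ are new.

### What is simpler, and what is borrowed

The upper bound in [1] uses position-dependent cutoffs, an auxiliary spatial restriction, an interaction picture and conditional expectations. The interaction picture creates many-body terms, so [1] also has to extend the multiscale argument and bootstrap of [6] to such terms. We need none of these. The approximant is simply the evolution of $A$ under a truncated local Hamiltonian, and one lemma (Lemma 3) handles both the large commuting terms and every length scale.

Induction over interaction ranges comes from [5, 6]. Shou et al. [7] recently streamlined it for qubits, using a bounded number of scales and a finite-range Lieb–Robinson bound at each. Our induction has the same outline, but its step uses only Duhamel's formula. The locality of commuting dynamics is exploited in [1, 2, 8]. The weighted number operator in Lemma 4 is from [1, 4], and termwise truncation is used in [4].

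The lower bound in [1] starts from Mott states and concentrates them by approximate nonlinear merges, built from high-order product formulas. We start from block condensates, which linear hopping concentrates exactly. We then use the packet code of [1] and the recursion of [9]. An exact parity gate replaces the approximate gates that [1] uses for the exponent $d$.

Two features of the constructions in [1] are not part of its theorem statements and are not reproved here. These are the Mott form of the inputs and the polylogarithmic size of the loss in its relay protocol.

## 2. A locality lemma for bounded interactions

Attach an arbitrary Hilbert space to each point of a finite set $\Gamma\subset\mathbb Z^d$, and write $S^r$ for the $r$-neighbourhood of $S$ in $\Gamma$. In this section a Hamiltonian is a finite sum of *terms*. Each term is a bounded, self-adjoint, norm-continuous function of time with an assigned support. Norms of terms are suprema over time. A *contraction* is an operator of norm at most one.

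Differentiating $\tau^{K'}_{s,u}\tau^K_{u,t}(O)$ in $u$ gives Duhamel's formula, valid for either order of $s$ and $t$:

$$\tau^{K'}_{s,t}(O)-\tau^K_{s,t}(O)=\mathrm i\int_s^t\tau^{K'}_{s,u}\Big(\big[K'(u)-K(u),\ \tau^K_{u,t}(O)\big]\Big)\,du.\tag{4}$$

Call $K$ **$(\theta,r,\delta)$-local** if, for every $S$, every contraction $O$ supported in $S$, and all $|t-s|\le\theta$, the operator $\tau^K_{s,t}(O)$ is within $\delta$ of a contraction supported in $S^r$. Splitting a time interval into $B$ equal pieces shows that

$$(\theta,r,\delta)\text{-local}\ \Longrightarrow\ (B\theta,Br,B\delta)\text{-local}\qquad(B=1,2,\dots).\tag{5}$$

**Lemma 3.** *Let $K$ be $(\theta,r,\delta)$-local and let $K'=K+W$. Suppose that the terms of $K'$ have diameter at most $r$ and that their norms sum to at most $E$. Suppose that the norms of the terms of $W$ containing any given point sum to at most $w$. If $M\ge1$ is an integer with*

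$$2\theta w\,(4Mr+1)^d\le\tfrac12,\tag{6}$$

*then $K'$ is $\big(\theta,\ 2Mr,\ 8(1+\theta E)^2(\delta+2^{-M})\big)$-local.*

*Proof.* Fix a contraction $O$ supported in $S$ and a point $x\notin S^{2Mr}$. For $0\le j\le M$, let

$$c_j=\sup\big\|[\tau^{K'}_{s,t}(D),O]\big\|,$$

where the supremum is over $|t-s|\le\theta$ and contractions $D$ supported in $\{x\}^{(2j+1)r}$.

Let $j<M$ and apply (4) to such a $D$. Each $\tau^K_{u,t}(D)$ is within $\delta$ of a contraction $D_u$ supported in $\{x\}^{(2j+2)r}$. This ball misses $S$, so $D_s$ commutes with $O$. The commutator $[W(u),D_u]$ is supported in $\{x\}^{(2j+3)r}$ and has norm at most $2w(4Mr+1)^d$. Hence (6) gives

$$c_j\le2\delta+4\theta E\delta+\tfrac12c_{j+1}.$$

Since $c_M\le2$, we get $c_0\le c_*:=2^{1-M}+4(1+2\theta E)\delta$.

Let $K''$ consist of the terms of $K'$ supported in $S^{2Mr}$. Every other term $h$ of $K'$ contains some $x\notin S^{2Mr}$ and is supported in $\{x\}^r$. So for $|t-u|\le\theta$,

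$$\big\|[h(u),\tau^{K'}_{u,t}(O)]\big\|=\big\|[\tau^{K'}_{t,u}(h(u)),O]\big\|\le c_*\|h\|.$$

By (4), $\|\tau^{K''}_{s,t}(O)-\tau^{K'}_{s,t}(O)\|\le\theta Ec_*$. Finally, $\tau^{K''}_{s,t}(O)$ is a contraction supported in $S^{2Mr}$. ∎

## 3. Blocks, truncation and moments

Let $\ell=\lceil T\rceil$. Partition $\Lambda$ into blocks

$$P_x=\Lambda\cap\big(\ell x+\{0,\dots,\ell-1\}^d\big),\qquad x\in\Gamma=\{x\in\mathbb Z^d:P_x\ne\emptyset\},$$

and put $N_x=n_{P_x}$. For $Z=\{x,y\}\subset\Gamma$, possibly with $x=y$, put $D_Z=|x-y|$ and $N_Z=n_{P_x\cup P_y}$.

Let $\mathsf t_Z$ and $\mathsf v_Z$ be the sums of the hopping and density terms, respectively, over the pairs $(i,j)$ whose blocks form the set $Z$. Then $H=\sum_Z(\mathsf t_Z+\mathsf v_Z)$. Both $\mathsf t_Z$ and $\mathsf v_Z$ commute with $N_Z$. On the subspace $N_Z\le N$, where $N\ge\ell^d$,

$$\|\mathsf t_Z\|\le CN,\qquad\|\mathsf v_Z\|\le CN^p,\qquad\|\mathsf t_Z\|+\|\mathsf v_Z\|\le\frac{CN^p}{(\ell D_Z)^{\alpha}}\ \text{ if }D_Z\ge2.\tag{7}$$

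Indeed, $|i-j|\ge\ell D_Z/2$ when $D_Z\ge2$, so the bounds on $\mathsf v_Z$ follow by summing (2). The norm of $\mathsf t_Z$ is at most $N$ times the largest absolute row sum of its one-particle matrix. That row sum is always bounded, and for $D_Z\ge2$ it is at most $C\ell^d(\ell D_Z)^{-\alpha}$. It remains to use $N\ell^d\le N^p$.

Given $Q\ge\ell^d$, the **truncated terms** are

$$\mathsf t_Z\mathbf 1(N_Z\le Q)\qquad\text{and}\qquad\mathsf v_Z\mathbf 1(N_Z\le Q).$$

They are bounded, self-adjoint and supported on $Z$, so Section 2 applies to them on the full Fock space. Let $\bar H$ be the sum of all of them.

Fix an integer $k\ge1$. We consider vectors $\phi$ of bounded total particle number in the Fock space tensored with an auxiliary Hilbert space, and set

$$\mu(\phi)=\max_{x\in\Gamma}\|(1+N_x)^k\phi\|.$$

**Lemma 4.** *The following hold with $C$ independent of $\Lambda,\ell,Q$ and $X$.*

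*(a) Let $U$ be the propagator of $H$, or of any partial sum of $\bar H$, over a time of absolute value at most $\ell$. Then $\mu(U\phi)\le C\mu(\phi)$.*

*(b) If $A\in\mathcal A_X^{q_0}$, then $\mu(A\phi)\le C\|A\|\,|X|^k\mu(\phi)$.*

*Proof.* (a) Fix $z\in\Gamma$ and put

$$f_i=(1+|i-\ell z|/\ell)^{-\alpha/2},\qquad G=1+\sum_if_in_i.$$

Then

$$2^{-\alpha/2}(1+N_z)\le G\le C\sum_x(1+|x-z|)^{-\alpha/2}(1+N_x).$$

Since $\alpha/2>d$, Minkowski's inequality in $L^{2k}$ gives $\|G^k\phi\|\le C\mu(\phi)$. It therefore suffices to prove $\|G^kU\phi\|\le C\|G^k\phi\|$.

The triangle inequality and convexity give

$$|f_i-f_j|\le f_i\big[(1+|i-j|/\ell)^{\alpha/2}-1\big]\le\frac{f_i}{\ell}(1+|i-j|)^{\alpha/2}.$$

Using $\alpha/2>d$ again,

$$\sum_j|J_{ij}|\,|f_i-f_j|\le Cf_i/\ell.\tag{8}$$

In the occupation basis, the off-diagonal entries of the generator connect configurations $\mathbf m+e_i$ and $\mathbf m+e_j$. They have modulus at most $|J_{ij}|\sqrt{(m_i+1)(m_j+1)}$. The values of $G^{2k}$ at these two configurations differ by at most $C|f_i-f_j|G(\mathbf m)^{2k-1}$.

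Let $\phi_u$ be the evolved vector and put $a_i(\mathbf m)=\sqrt{m_i+1}\,\|\phi_u(\mathbf m+e_i)\|$. By $2a_ia_j\le a_i^2+a_j^2$ and (8),

$$\begin{aligned}\Big|\frac d{du}\|G^k\phi_u\|^2\Big|&\le C\sum_{\mathbf m,i,j}|J_{ij}|\,|f_i-f_j|\,G(\mathbf m)^{2k-1}a_i(\mathbf m)a_j(\mathbf m)\\&\le\frac C\ell\sum_{\mathbf m,i}f_i\,G(\mathbf m+e_i)^{2k-1}a_i(\mathbf m)^2\\&=\frac C\ell\big\langle\phi_u,(G-1)G^{2k-1}\phi_u\big\rangle\le\frac C\ell\|G^k\phi_u\|^2.\end{aligned}$$

Grönwall's inequality proves (a).

(b) Write $A=\sum_{|q|\le q_0}A_q$, where $A_q$ changes $n_X$ by exactly $q$. Then $\|A_q\|\le\|A\|$. With $N=n_{X\cup P_x}$ we have $NA_q=A_q(N+q)$, so

$$\|(1+N_x)^kA\phi\|\le\|(1+N)^kA\phi\|\le C\|A\|\,\|(1+N)^k\phi\|.$$

The set $X\cup P_x$ meets at most $|X|+1$ blocks, so Minkowski's inequality proves (b). ∎

## 4. Proof of Theorem 1

### Parameters

Normalize $\|A\|=1$. Let $\eta\in(0,1)$ be small in terms of $\epsilon,d,\alpha,p$, and fix an integer

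$$k\ge\big((p+2)(d+1)+\alpha\big)/\eta .$$

The power of $T$ in (3) is positive. So (3) holds with $\tilde A=0$ if $R$ is bounded or if $|X|>R$. We therefore assume that $R$ is large and $|X|\le R$. The symbol $O(R^{-\infty})$ denotes a quantity that is $O(R^{-N})$ for every $N$, uniformly in $\Lambda,X,A,s,t$.

Put

$$B=\lceil R^\eta\rceil,\qquad M=\lceil\log^2R\rceil,\qquad Q=B\ell^d,\qquad c=(p+\alpha+1)/\omega.$$

Let $m$ be the least and $n$ the greatest integer such that

$$B^m\ge B^c\ell^{\beta-1},\qquad\ell B^{n+2}\le R.\tag{9}$$

Since $\ell^\beta\le CR^{\beta/(\beta+\epsilon)}$, we have $m\le n\le1/\eta$ for small $\eta$ and large $R$. For $0\le j\le n$, define

$$\theta_j=\ell\min\{1,B^{j-m}\},\qquad r_j=(2M)^{j+1}B^j.$$

Because $n$ is bounded and $R$ is large, $2r_j+1\le B^{j+1}$.

Let $S\subset\Gamma$ label the blocks that meet $X$, and let $Y=S^{B^{n+1}}$. By (9), the blocks of $Y$ lie in $X[R]$. In particular $|Y|\le CR^{d+1}$.

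Let $K_j$ be the sum of the truncated terms with $Z\subset Y$ and $D_Z\le B^j$. Our approximant is

$$\tilde A=\tau^{K_n}_{s,t}(A)\in\mathcal A_{X[R]},\qquad\|\tilde A\|=1.$$

We record two consequences of (7). The norms of all truncated terms meeting $Y$ sum to at most $E=C|Y|Q^p\le R^C$. The norms of those that contain a given point and have diameter greater than $B^j$ sum to at most

$$w_j=CB^p\ell^{\gamma-1}B^{j(d-\alpha)}.$$

### Step 1. Each $K_j$ is $(\theta_j,r_j,O(R^{-\infty}))$-local

The density terms of $K_0$ commute with one another at all times. When they evolve an operator, all terms that miss its support cancel. So their sum is $(\theta,1,0)$-local for every $\theta$.

Add the hopping terms of $K_0$ by Lemma 3, with $\theta=\theta_0$, $r=1$ and $w=CQ$. Since $\beta-1\ge d+1$ and $c\ge d+2$, the left side of (6) is at most

$$CB^{d+1}\ell^{d+1}B^{-m}\le C/B\le\tfrac12 .$$

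As $2^{-M}=O(R^{-\infty})$, this proves the case $j=0$.

Now let $1\le j\le n$. We have $\theta_j\le B\theta_{j-1}$, so by induction and (5), $K_{j-1}$ is $(\theta_j,Br_{j-1},O(R^{-\infty}))$-local. Add $W=K_j-K_{j-1}$ by Lemma 3, with $r=Br_{j-1}$ and $w=w_{j-1}$. Note that $2Mr=r_j$. Using $\theta_j\le\ell B^{(j-m)\omega}$, the left side of (6) satisfies

$$2\theta_jw_{j-1}(2r_j+1)^d\le CB^{p+\alpha}\,\ell^\gamma B^{-m\omega}\,B^{j(\omega-\chi)}\le C/B\le\tfrac12.\tag{10}$$

Here we used $\omega\le\chi$, $(\beta-1)\omega\ge\gamma$ and (9).

There are boundedly many steps, and each multiplies the error by at most a fixed power of $R$. So the error remains $O(R^{-\infty})$.

### Step 2. The omitted truncated terms

Let $u$ range between $s$ and $t$. For $m\le j\le n$, put

$$A_j(u)=\tau^{K_j}_{u,t}(A),\qquad\Delta_m=A_m,\qquad\Delta_j=A_j-A_{j-1}\quad(j>m).$$

For these $j$ we have $\theta_j=\ell\ge|t-s|$. By Step 1, $\Delta_j(u)$ is within $O(R^{-\infty})$ of an operator supported in $S^{r_j}$. We measure the effective size of the support of $A_j$ by

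$$\sigma_j=\sum_{i=m}^j|S^{r_i}|\,\sup_u\|\Delta_i(u)\|\ \ge1.$$

If $W$ is any partial sum of $\bar H-K_j$, then

$$\|[W(u),A_j(u)]\|\le2w_j\sigma_j+O(R^{-\infty}).\tag{11}$$

To prove this, discard the terms of $W$ that miss $Y$, since they commute with $A_j(u)$. The remaining terms have total norm at most $E$. So in $A_j=\sum_{i=m}^j\Delta_i$ we may replace each $\Delta_i$ by its approximant in $S^{r_i}$, at a cost of $O(R^{-\infty})$. Since $r_i+B^j\le B^{n+1}$, a term that meets $S^{r_i}$ and is absent from $K_j$ has diameter greater than $B^j$. Such terms have total norm at most $w_j|S^{r_i}|$, which gives (11).

Take $W=K_{j+1}-K_j$, where $m\le j<n$. By (4) and (11),

$$\|\Delta_{j+1}(u)\|\le2\ell w_j\sigma_j+O(R^{-\infty}).$$

Multiply by $|S^{r_{j+1}}|\le|X|(2r_{j+1}+1)^d$ and use (10). This gives

$$\sigma_{j+1}\le\sigma_j+\tfrac12|X|\sigma_j+O(R^{-\infty})\le2|X|\sigma_j .$$

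Since $\sigma_m\le|X|B^{(m+1)d}$, we get $\sigma_n\le C|X|^{n+1}B^{(m+1)d}$.

By the choice of $m$ and $n$, we have $B^m\le B^{c+1}\ell^{\beta-1}$ and $B^n\ge R/(\ell B^3)$. Therefore

$$\ell w_n\sigma_n\le C|X|^{n+1}B^{c'}\ell^{\gamma+\chi+\beta d}R^{d-\alpha},\qquad c'=p+3(\alpha-d)+(c+2)d.$$

We take $\eta\le\epsilon/c'$ and note that $n+1\le k$. Then (11), with $W=\bar H-K_n$, yields

$$\ell\,\sup_u\big\|[\bar H(u)-K_n(u),A_n(u)]\big\|\le C|X|^kT^{\gamma+\chi+\beta d}R^{d-\alpha+\epsilon}.\tag{12}$$

### Step 3. Removing the truncation

Let $\rho\in\mathcal D_{2k}^\lambda$ have a purification $\Psi$. Let $\psi=\mathbf 1(n_\Lambda\le N_0)\Psi$, with $N_0$ arbitrary, and put $\psi_u=U(s,u)\psi$. Each block lies in the ball of radius $\ell$ about any of its sites, so $\mu(\psi)\le C\ell^{dk}$.

The vector $A_n(u)\psi_u$ is obtained from $\psi$ by applying three propagators and one factor $A$. By Lemma 4,

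$$\mu(\psi_u)+\mu(A_n(u)\psi_u)\le C|X|^k\ell^{dk}.\tag{13}$$

The difference $H-\bar H$ is the sum over $Z$ of the operators $g_Z=(\mathsf t_Z+\mathsf v_Z)\mathbf 1(N_Z>Q)$. Apply (7) on each eigenspace $N_Z=N>Q$ and use $N^p\le Q^{p-k}N^k$. This gives

$$\|g_Z\phi\|\le C(1+D_Z)^{-\alpha}Q^{p-k}\mu(\phi).$$

If $Z$ misses $Y$, then $g_Z$ commutes with $A_n(u)$. Summing over the other $Z$ and using (13),

$$\ell\,\big\|[H(u)-\bar H(u),A_n(u)]\psi_u\big\|\le C|X|^k\,\ell|Y|Q^pB^{-k}\le C|X|^kR^{-\alpha}.\tag{14}$$

The last step uses $\ell|Y|Q^p\le CR^{(p+2)(d+1)}$ and the choice of $k$.

Formula (4), for the pair $H,K_n$ and the operator $A$, holds on $\psi$, because only finitely many finite-dimensional number sectors are involved. Hence

$$\|(\tau_{s,t}(A)-\tilde A)\psi\|\le\ell\,\sup_u\big\|[H(u)-K_n(u),A_n(u)]\psi_u\big\|.$$

By (12) and (14), this is at most the right side of (3), uniformly in $N_0$. Letting $N_0\to\infty$ gives the same bound for $\Psi$.

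The argument applies equally to $A^*\in\mathcal A_X^{q_0}$, whose approximant is $\tilde A^*$. Finally, every bounded $D$ satisfies

$$\|\rho D\|_1\le\|\rho^{1/2}\|_2\,\|\rho^{1/2}D\|_2=\|D^*\Psi\|.$$

Taking $D=\tau_{s,t}(A)-\tilde A$ proves (3). ∎

## 5. Proof of Theorem 2

Let $G$ be a self-adjoint sum of allowed terms with coefficients at most $(1+|i-j|)^{-\alpha}$ in modulus. A continuous pulse that vanishes at its endpoints implements $e^{\mathrm i\vartheta G}$ exactly, in time $O(|\vartheta|)$. Pulses on disjoint sets of sites can run in parallel. Reversing the order and signs of a pulse sequence inverts it. We ignore global phases.

In this section $\ell$ is a large multiple of $4$. It suffices to send a bit over distance $\ell^{\beta_{\rm low}-o(1)}$ in time $O(\ell)$. Given $t$, we then take $\ell$ to be about a small constant times $t$, and set $H=0$ for the unused time.

The two modes at a site $x$ are denoted $(x,0)$ and $(x,1)$. Hopping a single boson along a line, identically in both modes, already gives the exponent $1$.

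### Initial states

The site $x_{\rm in}=(-1,0,\dots,0)$ holds one boson, in mode $z\in\{0,1\}$. We choose disjoint boxes in the half-space $x_1\ge0$, with sides at most $\ell$ and with $N$ sites each. The first box has its lowest corner at the origin. Each box $P$ holds the normalized condensate

$$\Big(\sum_{x\in P}b_{x,0}^*\Big)^{N}|{\rm vac}\rangle .$$

All other modes are empty. This defines $\rho^z$, and the two states differ by the exchange of the two modes at $x_{\rm in}$.

For a nonempty set $D$ of sites, $n_D$ is distributed as a sum of independent Bernoulli variables with total mean at most $|D|$. So $\mathbb E\,e^{n_D/|D|}\le e^2$. Since $y^\zeta\le\zeta^\zeta e^y$ for $y\ge0$, we get $\mathbb E\,n_D^\zeta\le(e^2\zeta|D|)^\zeta$ for all $\zeta\ge1$. A ball of radius $r\ge1$ has at most $(3r)^d$ sites, so $\rho^z\in\mathcal D_\xi^\lambda$ for every $\xi$.

### Concentration

A pulse of $\mathrm i(b_i^*b_j-b_j^*b_i)$ rotates the real one-particle amplitudes at two neighbouring sites. In time $O(1)$ it can move all of their weight onto one of the two sites.

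Sweep in this way along all lines of a box in the first coordinate direction, in parallel. Then do the same in the second direction, and so on. After time $O(\ell)$ the one-particle wavefunction sits at the lowest corner of the box. All $N$ bosons are in this wavefunction, so they now form a *packet* $|N,0\rangle$ at that corner.

### Packet qubits

At a corner, put $|0\rangle=|N,0\rangle$ and $|1\rangle=|0,N\rangle$, with Pauli operators $\mathsf X,\mathsf Z$. The pulses $e^{\mathrm i\vartheta n_1/N}$ give all $\mathsf Z$-rotations.

Let $n_-$ be the occupation of the mode $(b_0-b_1)/\sqrt2$. The parity $(-1)^{n_-}$ exchanges $b_0$ and $b_1$, so it acts as $\mathsf X$. As in [1], we use the Kerr identity of Yurke and Stoler [10],

$$e^{-\mathrm i\pi n_-^2/2}=\tfrac{1-\mathrm i}2+\tfrac{1+\mathrm i}2(-1)^{n_-}.$$

The right side acts as $e^{\mathrm i\pi\mathsf X/4}$, up to a phase. The left side is the pulse $e^{-\mathrm i\pi n_1^2/2}$ conjugated by the beam splitter $e^{\frac\pi4(b_1^*b_0-b_0^*b_1)}$. Hence the Hadamard gate $e^{\mathrm i\pi\mathsf Z/4}e^{\mathrm i\pi\mathsf X/4}e^{\mathrm i\pi\mathsf Z/4}$ takes time $O(1)$, uniformly in $N$.

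### The long-range protocol

Take the boxes to be cubes of side $\ell$, so that $N=\ell^d$ and the packets lie on $\ell\mathbb Z^d$. An *$L$-cube* is a cubic array of $L^d$ packets. Its *root* is its lowest corner, and its *collective qubit* has the basis $|0\cdots0\rangle,|1\cdots1\rangle$.

Fix an integer $a\ge2$. For $L$ a power of $a$, we construct an encoder

$$|z\rangle_{\rm root}|0\cdots0\rangle\mapsto|z\cdots z\rangle$$

of duration $u(L)$, following [9]. We start from $u(1)=0$.

Given the encoder for $L$-cubes, a collective Hadamard gate takes time $2u(L)+O(1)$: decode, apply a Hadamard gate to the root, and encode again. For disjoint $L$-cubes $\Omega,\Omega'$ within distance $aL\ell$ of each other, the pulse

$$\exp\Big(\frac{\mathrm i\pi}{L^{2d}N^p}\sum_{x\in\Omega,\ y\in\Omega'}(n_{x,1}n_{y,1})^{p/2}\Big)$$

is a collective controlled-$\mathsf Z$. Its duration is

$$O\big((L\ell)^\alpha L^{-2d}N^{-p}\big)=O(L^\chi\ell^{1-\gamma}).$$

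Placed between two collective Hadamard gates on $\Omega'$, it becomes a collective CNOT. One cube can control several target cubes simultaneously.

To encode an $aL$-cube, encode the $L$-cube at its root and then apply collective CNOTs to the other $a^d-1$ subcubes. Thus

$$u(aL)\le5u(L)+C_a\big(1+L^\chi\ell^{1-\gamma}\big).$$

Given $0<\sigma<\chi$, choose $a$ with $a^\sigma>5$. Induction gives $u(L)=O(L^\sigma+L^\chi\ell^{1-\gamma})$.

Now place $F+1$ adjacent $L$-cubes in a row, where $F\ge1$. Copy the input bit to the first root by the pulse $e^{\mathrm i\pi n_{x_{\rm in},1}n_{0,1}/N}$, placed between two Hadamard gates. Encode the first cube, and copy the bit along the row by $F$ collective CNOTs. At the last root, read it with

$$A_{\rm out}=|N,0\rangle\langle N,0|-|0,N\rangle\langle0,N|.$$

The bit travels a distance of at least $FL\ell$, without error, in time

$$O\big(\ell+F(L^\sigma+L^\chi\ell^{1-\gamma})\big).$$

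For small $\sigma$, each of the following choices makes this time $O(\ell)$. In the first row $\gamma\ge0$, because $p\ge2$.

| Regime | $L$ | $F$ | Distance, up to a constant |
|---|---|---|---|
| $\chi\le1$ | $\asymp\ell^{\gamma/\chi}$ | $1$ | $\ell^{1+\gamma/\chi}$ |
| $\chi>1,\ \gamma\ge1$ | $\asymp\ell^{(\gamma-1)/\chi}$ | $\lceil\ell L^{-\sigma}\rceil$ | $\ell^{2+(1-\sigma)(\gamma-1)/\chi}$ |
| $\chi>1,\ 0\le\gamma<1$ | $1$ | $\lceil\ell^\gamma\rceil$ | $\ell^{1+\gamma}$ |

Only the second row has a loss, and only when $\gamma>1$, that is, when $2d+1<\alpha<pd$. That row holds for every small fixed $\sigma$ and all large $t$. Letting $\sigma\to0$ sufficiently slowly as $t\to\infty$ makes the loss $t^{o(1)}$.

It remains to obtain the exponent $d$ for $p\ge3$ and $d\ge2$.

### The short-range protocol

Take the boxes $\{j\}\times\{0,\dots,\ell-1\}^{d-1}$ for $0\le j\le\ell^d$. Then $N=\ell^{d-1}$ is a multiple of $4$, and the packets lie on consecutive sites of the first axis.

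At each such site, let $|\pm\rangle$ be the normalized vectors $(b_0^*\pm b_1^*)^N|{\rm vac}\rangle$, and use the new qubit basis

$$|\hat z\rangle=\frac{|+\rangle+(-1)^z|-\rangle}{\sqrt2},\qquad z=0,1.$$

A packet Hadamard gate followed by the beam splitter prepares $|\hat0\rangle$ at all these sites in time $O(1)$.

In the new basis, $(-1)^{n_1}$ acts as the Pauli operator $\hat{\mathsf Z}$, and $b_0^*b_1+b_1^*b_0$ acts as $N\hat{\mathsf X}$. So $e^{\pm\mathrm i\pi\hat{\mathsf X}/4}$ takes time $O(1/N)$.

Since $n_{x,0}+n_{x,1}=N$, we have $n_{x,1}^2-n_{x,0}^2=N(2n_{x,1}-N)$. (This identity is used in [1] for fast number phases.) Because $4$ divides $N$, it follows that for neighbouring sites $x,y$,

$$\exp\Big(\frac{\mathrm i\pi}{2N}\big(n_{x,1}^2-n_{x,0}^2\big)n_{y,1}\Big)=(-1)^{n_{x,1}n_{y,1}}.$$

The left side is a cubic pulse of duration $O(1/N)$. The right side is exactly the controlled-$\hat{\mathsf Z}$ gate. Conjugating it by $e^{\mathrm i\pi\hat{\mathsf X}_y/4}$ gives a gate that acts as

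$$|\hat z\rangle_x|\hat0\rangle_y\mapsto\mathrm i^z|\hat z\rangle_x|\hat z\rangle_y .$$

The input bit is copied to the first packet in the same way, using the pulse $e^{\mathrm i\pi n_{x_{\rm in},1}n_{0,1}}$ of duration $O(1)$. The next $\ell^d$ copies take total time $O(\ell^d/N)=O(\ell)$. At the last site, $A_{\rm out}=(-1)^{n_1}$ has expectation $(-1)^z$. This gives the exponent $d$ with no loss.

Choosing the best of these protocols in each regime gives $\beta_{\rm low}$. ∎
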